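\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\begin{document}

\title{The Cost of Measuring a Protected Wavefunction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Unruh's model of protective measurement is extended to $d$ levels and optimized over all measuring procedures. An experimenter holds $n$ systems in an unknown state, and may use for a time $T$ the protecting Hamiltonian, which is $\Delta$ times the projector onto that state. I show that for large $d$ the least mean infidelity is asymptotic to $\sin^2\gamma$, where $n\tan^2\gamma+\Delta T\tan\gamma=d$, uniformly in $n$ and $T$. For fixed $d$ and long times the optimal constant is a zero of a Bessel function. I also find the exact optimal probability of making one further copy of the state, and a sharp threshold, $\Delta T=2\sqrt{md}$, for making a large number $m$ of them. Such costs were known only up to constant or logarithmic factors, and over restricted ranges. The single protected system can be replaced by an extra time which does not depend on the accuracy sought.
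\end{abstract}

Aharonov, Anandan, and Vaidman \cite{AAV} (AAV) proposed that the wave function of one system can be measured if it is ``protected'', for instance by being an eigenstate of the system's Hamiltonian, and they took this as evidence that the wave function is real. Unruh \cite{Unruh} answered that it is the Hamiltonian which gets measured. He supported this by solving one model, a two level system coupled adiabatically to a pointer. That leaves open what some other apparatus might achieve, and how much of the achievement would be due to the system. In this paper I will answer both questions for Unruh's Hamiltonian, with any number of levels and any number of systems, by finding the best performance of which any apparatus is capable.

I will first recall what has been learned since, and state the problem and the answers. I will then show that every procedure moves a probability distribution along a one dimensional ladder, that this motion has a speed limit, and that the limit can be reached. The answers follow from these three facts. At the end I will return to what they say about the single system.

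Without protection, $n$ systems with $d$ levels give at best a mean infidelity $(d-1)/(n+d)$ \cite{BM}. With protection one system suffices, and efficient procedures are given in \cite{Farhi,CK}. Combes, Ferrie, Leifer, and Pusey \cite{CFLP} strengthened Unruh's objection by noting, among other things, that unlimited use of the protection reveals the state even if the system is never touched. The strongest result I know for a finite time is that of Wada and Yoshioka \cite{WY}. Let $\theta$ be the gap multiplied by the evolution time, summed over the systems. They show that a small error $\omega$ requires $n\omega^2+\theta\omega\gtrsim d$, up to a constant factor. When copies are scarce they meet this bound, for any gapped Hamiltonian, to within logarithmic factors.

One can also ask for further copies of the state in place of a description. Aaronson \cite{Aar} posed this problem with the protection supplied as a reflection about the state. Hao, Li, Liu, and Zhan \cite{HLLZ} have shown that $m$ further copies cost $\Theta(\sqrt{md})$ reflections when $n+m=o(d)$, and that $q$ reflections give one further copy with probability $O((q^2+n+1)/d)$. These are all statements about orders of magnitude. My aim is to find the optimal values themselves.

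Let the wave function be a unit vector $z\in\mathbb C^d$, $d\ge2$, drawn from the uniform distribution. The protection is
\[
H_0=\Delta P,\qquad P=zz^\dagger ,
\]
with $\Delta>0$ known and $\hbar=1$. Unruh's model is the case $d=2$. The experimenter receives $n\ge0$ systems in the state $z$, and has a laboratory with Hilbert space $\mathbb C^d\otimes M$, where $M$ is as large as she likes. A procedure alternates arbitrary isometries, independent of $z$, with intervals of evolution under $H_0\otimes G$. Here $G$ is Hermitian and independent of $z$, with $\|G\|\le1$, and it may change between intervals. Ordinary protection is $G=1$, and other choices let her control or reverse it. The intervals add up to at most $T$, and I put $\theta=\Delta T$. If several systems are protected at once their times are added. Measurement and feedback are included by keeping the records in $M$. Couplings which act together with $H_0$, as Unruh's does, are limits of such procedures by the Trotter formula.

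Let $\varepsilon(n,\theta)$ be the infimum, over procedures ending in a guess $\phi$, of the mean of $1-|\phi^\dagger z|^2$. Let $C(n,m,\theta)$ be the supremum of the probability that $n+m$ output systems are all found in the state $z$. The main result is that as $d\to\infty$, uniformly in $n\ge0$ and $\theta\ge0$,
\begin{equation}\label{main}
\varepsilon(n,\theta)=\bigl(1+O(d^{-1/3})\bigr)\sin^2\gamma,
\qquad\text{where}\quad n\tan^2\gamma+\theta\tan\gamma=d
\end{equation}
and $0<\gamma\le\pi/2$ (with $\gamma=\pi/2$ if $n=\theta=0$). For this Hamiltonian the inequality of Wada and Yoshioka thus becomes an equation, with both coefficients equal to one, at every accuracy and for every number of systems. If instead $d$ is fixed and $\theta\to\infty$, then uniformly for $0\le n\le\theta^2/\ln^4\theta$,
\begin{equation}\label{bessel}
\varepsilon(n,\theta)=(1+o(1))\,\kappa^2/\theta^2 ,
\end{equation}
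where $\kappa$ is the first positive zero of the Bessel function of order $d-2$. For Unruh's spin $\kappa^2\approx5.78$.

For one further copy the answer is exact. For all $n$, $d$ and $\theta$,
\begin{equation}\label{one}
C(n,1,\theta)=\sin^2\min\left\{\frac\pi2,\ \frac{\sqrt{n+d-1}}{n+d}\,\theta+\arcsin\sqrt{\frac{n+1}{n+d}}\right\}.
\end{equation}
At $\theta=0$ this is Werner's value \cite{Werner}. Finally let $m,d\to\infty$ with $n=o(md)$, and with no restriction on the relative size of $m$ and $d$. Then
\begin{equation}\label{many}
C(n,m,\theta)\to
\begin{cases}
0 & \text{if }\ \limsup\,\theta/\sqrt{md}<2,\\
1 & \text{if }\ \liminf\,\theta/\sqrt{md}>2 .
\end{cases}
\end{equation}
The procedures which attain these four values use only $G=1$.

To begin the derivation, regard the state of the laboratory as a vector valued function $\Psi(z)$ on the unit sphere, with the normalized invariant measure. Let $\mathcal H_{a,b}$ consist of the harmonic polynomials which are homogeneous of degree $a$ in $z$ and $b$ in $\bar z$. These spaces are mutually orthogonal, span the square integrable functions on the sphere, and carry inequivalent irreducible representations of $U(d)$ \cite{Rudin}. I use the same names for vector valued functions, and call $a-b$ the charge.

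Since $P$ does not depend on the phase of $z$, the function $\Psi$ always has charge $n$. I will call $\mathcal H_{n+j,j}$ level $j$, and write $w_j$ for the squared norm of the part of $\Psi$ in that level. The $w_j$ form a probability distribution, whose averages I denote by $\langle\cdot\rangle$. Initially $w_0=1$, and operations independent of $z$ do not change the $w_j$. Following an algorithm by such weights is Ambainis's method \cite{Amb}, and $j$ is analogous to the number of negative entries counted in \cite{HLLZ}. I will use throughout
\[
N=n+d-1,\qquad L_j=j(j+N).
\]
By concavity, $\sqrt{L_{j+1}}-\sqrt{L_j}\le\sqrt{N+1}$.

We need to know what multiplication by $z$ does. For $g\in\mathcal H_{a,b}$ write, on the sphere,
\[
zg=g_++g_-,\qquad g_-=\frac{\bar\partial g}{a+b+d-1},
\]
where $\bar\partial g$ has components $\partial g/\partial\bar z_i$. Then $g_-\in\mathcal H_{a,b-1}$. The operator $\sum_i\partial_i\bar\partial_i$ sends both $zg$ and $|z|^2g_-$ to $\bar\partial g$, so $g_+\in\mathcal H_{a+1,b}$. Euler's identity gives $\langle zg,\bar\partial g\rangle=b\|g\|^2$, and hence
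\begin{equation}\label{step}
\|g_-\|^2=\frac{b}{a+b+d-1}\|g\|^2,\qquad
\|g_+\|^2=\frac{a+d-1}{a+b+d-1}\|g\|^2 .
\end{equation}
The pieces coming from different spaces of the same charge are all orthogonal. The only ones which could overlap are $g_+$ and $g'_-$ with $g'\in\mathcal H_{a+1,b+1}$, and for these $\langle g_+,g'_-\rangle=\langle zg,zg'\rangle=\langle g,g'\rangle=0$.

In particular, for $g\in\mathcal H_{n+j,j+1}$ we have
\[
zg=\sqrt{\alpha_j}\,U_jg+\sqrt{1-\alpha_j}\,V_{j+1}g,\qquad \alpha_j=\frac{j+1}{2j+N+1},
\]
where $U_j$ and $V_j$ are isometries into level $j$, and all their ranges are orthogonal. Now $P\Psi=z(z^\dagger\Psi)$, so $P$ is the projector onto functions of the form $zg$. It follows that
\begin{equation}\label{block}
PU_j=\alpha_jU_j+c_jV_{j+1},\qquad PV_{j+1}=c_jU_j+(1-\alpha_j)V_{j+1},
\end{equation}
where
\[
c_j=\sqrt{\alpha_j(1-\alpha_j)}=\frac{\sqrt{(j+1)(j+N)}}{2j+N+1}.
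\]
On the complement of these ranges $P$ does not change the level, being the identity on $z\mathcal H_{n-1,0}$ and zero on the rest. The protection therefore links each level to the next through one $2\times2$ block. (Flows through $2\times2$ blocks are used for a different query problem in \cite{Tr}.) The $c_j$ are nondecreasing, and $c_0\ge1/(2\sqrt N)$.

How fast can weight climb this ladder? The function $\ell_j=2\sqrt{(j+1)(j+N)}$, regarded as a function of real $j$, has derivative $1/c_j$ and is thus concave. Since also $1/c_0\le\ell_0$,
\begin{equation}\label{length}
\ell_{j+1}-\ell_j\le\frac1{c_j},\qquad
\sum_{j<J}\frac1{c_j}\le\ell_{J-1}\le2\sqrt{L_J}\quad(J\ge1).
\end{equation}
Measure the time $t$ in units of $1/\Delta$. Put $u_j=\|U_j^\dagger\Psi\|^2$ and $v_j=\|V_j^\dagger\Psi\|^2$, with $v_0=0$, so that $u_j+v_j\le w_j$. In the manner of the multiplicative adversary method \cite{Spalek}, take $f_j=e^{\lambda\ell_j}$ with $\lambda>0$. The Schroedinger equation, with (\ref{block}) and (\ref{length}), gives
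\begin{align}
\frac{d\langle f\rangle}{dt}
&\le\sum_j2c_j(f_{j+1}-f_j)\sqrt{u_jv_{j+1}}\label{flow}\\
&\le\sum_j2c_j\sinh\frac{\lambda}{2c_j}\,(f_ju_j+f_{j+1}v_{j+1})
\le\frac{\sinh(\lambda\sqrt N)}{\sqrt N}\langle f\rangle .\nonumber
\end{align}
The last step holds because $2c\sinh(\lambda/2c)$ decreases with $c$. (To keep $f$ bounded, hold it constant beyond some level, and let that level go to infinity after integrating.) Now choose $\lambda=1/\xi$, where
\[
\xi=\max\{N^{1/2},(\theta N)^{1/3}\}.
\]
Since $\sinh s\le s+s^3/5$ for $0\le s\le1$, and $\lambda\ell_0\le2$, we have $\langle f\rangle\le e^{\lambda\theta+11/5}$ at the end of the procedure. As $\ell_j\ge2\sqrt{L_j}$, Markov's inequality shows that for every procedure
\begin{equation}\label{cone}
\Pr\bigl(2\sqrt{L_j}\ge\theta+s\xi\bigr)\le e^{11/5-s},\qquad\text{and hence}\qquad
2\langle L\rangle^{1/2}\le\theta+4\xi .
\end{equation}
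This is the speed limit.

To show that the limit can be reached I need standard states for the levels. Let $e_\mu$ be an orthonormal basis of the scalar functions in level $j$, let $D_j$ be their number, and define
\[
|j;z\rangle=D_j^{-1/2}\sum_\mu e_\mu(z)|\mu\rangle\in E_j=\mathbb C^{D_j},
\]
with the $E_j$ mutually orthogonal. Suppose that $\Psi$ has charge $n$ and is covariant, meaning that $\langle\Psi(z')|\Psi(z)\rangle$ is unchanged when the same unitary acts on $z$ and $z'$. By Schur's lemma this kernel equals $\sum_jw_j\langle j;z'|j;z\rangle$. Families of vectors with the same inner products are related by an isometry. Thus \emph{a covariant state is the image of $\sum_j\sqrt{w_j}\,|j;z\rangle$ under an isometry independent of $z$.} In particular the $n$ given systems are equivalent to $|0;z\rangle$.

Next let $g_\mu$ be an orthonormal basis of $\mathcal H_{n+j,j+1}$, of dimension $D'_j$, and define in $\mathbb C^d\otimes M_j$, where the $M_j=\mathbb C^{D'_j}$ are mutually orthogonal,
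\[
|{\uparrow}j;z\rangle={D'_j}^{-1/2}\sum_\mu(U_jg_\mu)(z)\otimes|\mu\rangle,\qquad
|{\downarrow}j{+}1;z\rangle={D'_j}^{-1/2}\sum_\mu(V_{j+1}g_\mu)(z)\otimes|\mu\rangle .
\]
These are covariant, and so are isometric images of $|j;z\rangle$ and $|j+1;z\rangle$. The two subspaces which they span as $z$ varies are orthogonal, because the kernel $\langle{\uparrow}j;z'|{\downarrow}j{+}1;z\rangle$ intertwines inequivalent representations. For each $z$, $P$ acts on the pair by the matrix in (\ref{block}).

Add a three state ancilla. For any angles $\beta_j$ the experimenter can apply, on finitely many levels, the isometry
\[
Y|j;z\rangle=\frac1{\sqrt2}\Bigl[|{\uparrow}j;z\rangle\bigl(\cos\beta_j|0\rangle+\sin\beta_j|1\rangle\bigr)+|{\downarrow}j;z\rangle|0\rangle\Bigr],
\]
where for $j=0$ the last term is replaced by $|{\uparrow}0;z\rangle|2\rangle$. On the vectors $|j;z\rangle$ the operator $Y^\dagger PY$ is a known tridiagonal matrix, with off-diagonal entries $h_j=\frac12c_j\cos\beta_j$. Let her apply $Y$, let the protection act for a short time $\delta$, and let her then apply $Y^\dagger$, setting aside whatever has left the range of $Y$. She cancels the diagonal entries by known phases on the $E_j$, and repeats. Each step agrees with evolution under the off-diagonal part to within $O(\delta^2)$. As $\delta\to0$ nothing is lost, and the state is $\sum_j(-i)^jx_j|j;z\rangle$ with
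\begin{equation}\label{chain}
\dot x_j=h_{j-1}x_{j-1}-h_jx_{j+1}.
\end{equation}
The $h_j(t)$ may be any measurable functions with $|h_j|\le c_j/2$. The flux of weight from $j$ to $j+1$ is $2h_jx_jx_{j+1}$.

Moving all of the weight across one link at a time takes $\pi/c_j$ per link, which is too slow by a factor $\pi$. A broad packet does better. Fix an integer $W\ge3$, and let $\rho$ be the probability density proportional to $s^4(W-s)^4$ on $[0,W]$ and zero elsewhere. I claim that
\begin{equation}\label{profile}
\int_{s-1}^s\rho\ \int_s^{s+1}\rho\ \ge\ (1-2/W)^4\rho(s)^2 .
\end{equation}
By symmetry we may take $0<s\le W/2$. The factor $(W-s')^4$ is at least $(W-s)^4$ in the first integral, and at least $(1-2/W)^4(W-s)^4$ in the second. It remains to show that the product of the two integrals of $\max(s',0)^4$ is at least $s^8$. For $s\ge1$ this product is $s^8+(10s^4-5s^2+1)/25$. For $s\le1$ it is $s^5(5s^4+10s^3+10s^2+5s+1)/25\ge26s^8/25$. This proves the claim.

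Now prescribe
\[
w_j=\int_j^{j+1}\rho(s-\sigma)\,ds,\qquad \dot\sigma=(1-2/W)^2c_{\lfloor\sigma\rfloor}.
\]
This motion requires the flux $\dot\sigma\rho(j+1-\sigma)$, which vanishes unless $j\ge\lfloor\sigma\rfloor$. Take $h_j=\dot\sigma\rho(j+1-\sigma)/(2\sqrt{w_jw_{j+1}})$ where the flux is nonzero, and $h_j=0$ elsewhere. By (\ref{profile}), $h_j\le c_j/2$. Each $w_j$ vanishes to fifth order at the edges of the packet, so $x_j=\sqrt{w_j}$ is continuously differentiable in $\sigma$. It solves (\ref{chain}) exactly.

To reach level $J\ge W$, first spread the weight from level $0$ into the packet with $\sigma=0$, by rotations on one link at a time. Then move the packet to $\sigma=J-W+1$. Finally gather it into level $J$, again one link at a time. By (\ref{length}) and the monotonicity of the $c_j$, the first and last stages each take at most $2\pi\sqrt{L_W}$, and the middle one at most $2(1-2/W)^{-2}\sqrt{L_J}$. A level $J<W$ is reached by single rotations within the time allowed for the first stage.

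A superposition of levels costs no more. The experimenter prepares a register in the state $\sum_{j\le J}x_j|j\rangle$, and conditional on $j$ she prepares $|j;z\rangle$, setting all $h_i=0$ once she has finished. She can then erase the register, because the $E_j$ are orthogonal. Thus \emph{every normalized state $\sum_{j\le J}x_j|j;z\rangle$ can be prepared, as accurately as desired, provided that}
\begin{equation}\label{reach}
\theta\ \ge\ 2(1-2/W)^{-2}\sqrt{L_J}+4\pi\sqrt{L_W}\qquad\text{for some integer }W\ge3 .
\end{equation}
If $\theta^2/N\to\infty$, then $\xi=o(\theta)$, and the choice $W=\lceil(\theta^2/N)^{1/3}\rceil$ gives $W\to\infty$ and $L_W=o(\theta^2)$. The bounds (\ref{cone}) and (\ref{reach}) then meet. To leading order the protection supplies all the levels with $2\sqrt{L_j}<\theta$, and no others.

Let us apply this to the measurement of the wave function. Define
\[
R(\theta)=\theta/2+\sqrt{\theta^2/4+nd},\qquad \Phi(\theta)=\sqrt{d^2+R(\theta)^2}.
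\]
Since $R^2=\theta R+nd$, the angle in (\ref{main}) has $\tan\gamma=d/R$ and $\sin\gamma=d/\Phi$. The function $\Phi$ is increasing with slope at most one, and
\begin{equation}\label{Phi}
\Phi\ge\theta,\qquad\Phi\ge\sqrt{d(N+1)},\qquad\text{so that}\quad\xi\le d^{-1/3}\Phi .
\end{equation}

The lower bound on the error comes from an uncertainty relation. The derivatives $\bar X_i=\bar\partial_i-z_i\sum_k\bar z_k\bar\partial_k$ and their conjugates $X_i$ are tangent to the sphere. For $g\in\mathcal H_{a,b}$ we have $\bar Xg=(a+d-1)g_--bg_+$, so (\ref{step}) gives $\|\bar Xg\|^2=b(a+d-1)\|g\|^2$. Different spaces of the same charge have orthogonal images. The same holds for $X$, with $a$ and $b$ exchanged. Therefore
\begin{equation}\label{energy}
\|\bar X\Psi\|^2=\langle L\rangle,\qquad\|X\Psi\|^2=\langle L\rangle+n(d-1).
\end{equation}
With arbitrarily small loss we may suppose that there are finitely many guesses $\phi$, recorded in orthogonal parts $\Psi_\phi$ of the final state. Put $y=1-|\phi^\dagger z|^2$. Then $1-y-1/d\in\mathcal H_{1,1}$, and direct differentiation gives $|\bar Xy|^2=y(1-y)$. Hence
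\[
\int(d-1-d\,y)|\Psi_\phi|^2=-\bigl\langle\bar Xy,\bar X|\Psi_\phi|^2\bigr\rangle
\le\int\sqrt{y(1-y)}\,|\Psi_\phi|\bigl(|\bar X\Psi_\phi|+|X\Psi_\phi|\bigr).
\]
Sum over $\phi$, and use the Schwarz inequality, the concavity of $y(1-y)$, and (\ref{energy}). If $\epsilon$ is the mean error of the procedure, then
\[
d-1\le\sqrt\epsilon\Bigl(d\sqrt\epsilon+\sqrt{1-\epsilon}\;R\bigl(2\langle L\rangle^{1/2}\bigr)\Bigr)\le\sqrt\epsilon\;\Phi\bigl(2\langle L\rangle^{1/2}\bigr).
\]
With (\ref{cone}) this gives, for all $n$, $d$ and $\theta$,
\begin{equation}\label{lower}
\varepsilon(n,\theta)\ge\frac{(d-1)^2}{\Phi(\theta+4\xi)^2}\ge\left(\frac{1-1/d}{1+4d^{-1/3}}\right)^2\sin^2\gamma ,
\end{equation}
which is one half of (\ref{main}).

For the other half, prepare $\sum_{j\le J}x_j|j;z\rangle$ with real $x_j$, and measure it using the vectors $\sum_{j\le J}\sqrt{D_j}\,|j;\phi\rangle$, whose outer products integrate to the identity. The function $\sqrt{D_j}\langle j;\phi|j;z\rangle$ has unit norm, lies in level $j$, and is invariant under the unitaries which fix $\phi$. It is therefore $(\phi^\dagger z)^np_j(y)$, where the $p_j$ are the orthonormal Jacobi polynomials for the weight $(d-1)y^{d-2}(1-y)^n$ on $[0,1]$, with $p_j(0)>0$. The mean error is the expectation of $y$ in the function $\sum_jx_jp_j$. The three term recurrence of these polynomials \cite{Szego} turns it into
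\begin{equation}\label{form}
\epsilon=\sum_{j\ge0}\bigl(\sqrt{A_j}\,x_j-\sqrt{B_j}\,x_{j+1}\bigr)^2,
\end{equation}
where, with $k_j=2j+n+d$,
\[
A_j=\frac{(j+d-1)(j+n+d-1)}{(k_j-1)k_j},\qquad B_j=\frac{(j+1)(j+n+1)}{k_j(k_j+1)} .
\]
For $d=2$ this measurement is the one used to read a direction encoded in spins \cite{Bagan}.

Put $r_j^+=\sqrt{(j+d)(j+n+d)}$, $r_j^-=\sqrt{j(j+n)}$ and $\theta_j=2\sqrt{j(j+n+d)}$. Expanding the squares shows that $(r_j^+)^2-(r_j^-)^2=dk_j$ and $r_j^++r_j^-=\Phi(\theta_j)$. Comparison of factors gives $r_j^-/k_j\le\sqrt{B_j}\le\sqrt{A_j}\le r_j^+/k_j$. Also $B_j\le(j+1)/k_j$ and $\Phi(\theta_j)\le2\sqrt{(j+d)k_j}$. It follows that
\begin{equation}\label{AB}
0\le\sqrt{A_j}-\sqrt{B_j}\le\frac d{\Phi(\theta_j)},\qquad
\sqrt{B_j}\le\frac{2\sqrt{(j+1)(j+d)}}{\Phi(\theta_j)} .
\end{equation}

Take $W=\lceil d^{1/3}\rceil+2$, and let $J$ be the largest level allowed by (\ref{reach}) with this $W$, or $J=0$ if there is none. By (\ref{Phi}), each of $\theta/W$, $\sqrt{L_W}$ and $\sqrt{N+1}$ is $O(d^{-1/3})\Phi(\theta)$. Since level $J+1$ is not allowed,
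\begin{equation}\label{thetaJ}
\theta_J\ge2\sqrt{L_J}\ge\theta-O(d^{-1/3})\Phi(\theta).
\end{equation}
If $J<d^{1/3}$, then $\theta_J$, and so also $\theta$, is $O(d^{-1/3})\Phi(\theta)$. Level zero alone then suffices, since it gives $\epsilon=A_0\le d^2/\Phi(0)^2$.

If $J\ge d^{1/3}$, put $K=\lfloor d^{-1/3}J\rfloor$, and take $x_j$ proportional to $\sin[\pi(J+1-j)/(K+1)]$ for $J-K<j\le J$ and zero otherwise. Then $\sum_j(x_j-x_{j+1})^2\le\pi^2/K^2$. Write each bracket in (\ref{form}) as $(\sqrt{A_j}-\sqrt{B_j})x_j+\sqrt{B_j}(x_j-x_{j+1})$. The triangle inequality and (\ref{AB}) give
\[
\sqrt\epsilon\le\frac d{\Phi(\theta_{J-K})}\left(1+\frac{2\pi\sqrt{(J+1)(J+d)}}{dK}\right)
\le\frac{d\,(1+8\pi d^{-1/3})}{\Phi(\theta_{J-K})} .
\]
Since $\theta_{J-K}\ge(1-d^{-1/3})\theta_J$, (\ref{thetaJ}) shows that $\Phi(\theta_{J-K})\ge(1-O(d^{-1/3}))\Phi(\theta)$. This completes the proof of (\ref{main}).

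Unruh's own example has $d=2$, so let us now hold $d$ fixed and let $\theta\to\infty$, with $n\le\theta^2/\ln^4\theta$. Then $\theta^2/N\to\infty$, and the largest $J$ allowed by (\ref{reach}) satisfies $J\to\infty$ and $4L_{J+1}\ge(1-o(1))\theta^2$. The minimum of (\ref{form}) over unit vectors supported on $j\le J$ is the least eigenvalue of the truncated recurrence matrix, which is the least zero of $p_{J+1}$. The hypergeometric series for this polynomial \cite{Szego} reads
\[
\frac{p_{J+1}(s/L_{J+1})}{p_{J+1}(0)}=\sum_{k=0}^{J+1}\frac{(d-2)!\,(-s)^k}{k!\,(k+d-2)!}\prod_{i<k}\left(1-\frac{L_i}{L_{J+1}}\right).
\]
Here $0\le L_i/L_{J+1}\le i/(J+1)$, whatever the value of $n$. The products thus lie in $[0,1]$ and tend to one, and the sum converges locally uniformly to the Bessel series whose least zero is $s=\kappa^2/4$. By Hurwitz's theorem, $\varepsilon\le(1+o(1))\kappa^2/\theta^2$.

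For the converse, let $J$ now be the largest level with $2\sqrt{L_J}\le\theta(1+(\ln\theta)^{-1/6})$. Since $\theta/\xi$ is at least a constant times $(\ln\theta)^{4/3}$, (\ref{cone}) shows that the weight above $J$ is $o(\theta^{-2})$. Let $\nu$ be the least eigenvalue of multiplication by $y$, compressed to the scalar functions in levels $j\le J$. It does not depend on $\phi$. Cutting each $\Psi_\phi$ off at level $J$, we find
\[
\sqrt\epsilon\ge(1-o(1))\sqrt\nu-o(1/\theta).
\]
It is thus enough to bound $\nu$, and we may assume $\nu\le\kappa^2/\theta^2$.

Multiply an eigenfunction belonging to $\nu$ by $y-\nu$. Since $y$ connects only equal or adjacent levels, the result $g$ lies entirely in level $J+1$. It is a nonzero real analytic function, and it vanishes where $y=\nu$. Let $\tilde g$ equal $g$ where $y<\nu$, and zero elsewhere. Then $\tilde g$ is Lipschitz, and the polarized form of (\ref{energy}) gives $\|\bar X\tilde g\|^2=\langle\bar X\tilde g,\bar Xg\rangle=L_{J+1}\|\tilde g\|^2$. The same holds for $X$, with $L_{J+1}+n(d-1)$. The function $u=|\tilde g|$ satisfies $|\bar Xu|\le\frac12(|\bar X\tilde g|+|X\tilde g|)$ almost everywhere, and so
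\[
\|\bar Xu\|^2\le\bigl(L_{J+1}+\tfrac12n(d-1)\bigr)\|u\|^2\le(1+o(1))\frac{\theta^2}4\|u\|^2 .
\]
Now $u$ does not depend on the phase of $z$. Take $\phi$ as the first basis vector, make $z_1$ positive, and use $(z_2,\dots,z_d)$ as coordinates. Then $u$ is supported in a ball of radius $\sqrt\nu$ in $\mathbb R^{2d-2}$, the measure is uniform, and $|\bar Xu|^2=\frac14(1+o(1))|\nabla u|^2$ as $\nu\to0$. The lowest Dirichlet eigenvalue of that ball is $\kappa^2/\nu$. Hence $\nu\ge(1-o(1))\kappa^2/\theta^2$, which proves (\ref{bessel}). For $d=2$ the same Bessel zero is familiar from the transmission of a direction \cite{Bagan} and from the local estimation of two components of a field \cite{GD}.

I turn next to copying. Let $Q$ be the projector for success. Its range consists of the functions $z^{\otimes(n+m)}\otimes\Gamma(z)$, with $\Gamma$ of charge $-m$. By (\ref{step}) and the orthogonality noted there, the weights of such a function are obtained from those of $\Gamma$ by $n+m$ steps of a Markov chain. This chain goes from $(a,b)$ to $(a,b-1)$ with probability $b/(a+b+d-1)$, and to $(a+1,b)$ otherwise.

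In one step the quantity $\Lambda=b(a+d-1)$ changes by $-(a+d-1)$ or by $b$. The change has mean zero and variance $\Lambda$. The chain starts from some $(p,p+m)$, where $\Lambda=\Lambda_0\ge m(d-1)$, and it ends with $\Lambda=L_j$. Given the starting point, $L_j$ therefore has mean $\Lambda_0$ and variance $(n+m)\Lambda_0$. By the one sided Chebyshev inequality, every unit vector in the range of $Q$ obeys
\begin{equation}\label{cant}
\Pr\bigl(L_j\le(1-\eta)m(d-1)\bigr)\le\frac{n+m}{n+m+\eta^2m(d-1)},\qquad0<\eta\le1 .
\end{equation}
The covariant state $\Psi_*=z^{\otimes(n+m)}\otimes\bar z^{\otimes m}$ has $p=0$. For it the same expression also bounds $\Pr(L_j\ge(1+\eta)m(d-1))$.

Under the conditions of (\ref{many}) the right side of (\ref{cant}) tends to zero for fixed $0<\eta<1$, and $N=o(md)$. Suppose $\theta=2(1-\eta)\sqrt{m(d-1)}$, and let $\Pi$ project onto the levels appearing in (\ref{cant}). Then $\|(1-\Pi)\Psi\|\to0$ by (\ref{cone}), and $\|Q\Pi\|\to0$ by (\ref{cant}), so that $\|Q\Psi\|\to0$. Suppose instead $\theta=2(1+\eta)\sqrt{m(d-1)}$. Then (\ref{reach}) eventually covers all levels with $L_j\le(1+\eta)m(d-1)$, and these carry all but a vanishing part of $\Psi_*$. The experimenter prepares that part in standard form, and applies the isometry which takes the standard form to $\Psi_*$. Since $C$ is nondecreasing in $\theta$, this proves (\ref{many}).

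For one copy, put $m=\eta=1$ in (\ref{cant}). It says that the range of $Q$ makes an angle of at least
\[
\chi=\arccos\sqrt{(n+1)/(n+d)}
\]
with level zero. The first line of (\ref{flow}) holds for any bounded nondecreasing $f$, and for the indicator of $j\ge1$ it gives $-\dot w_0\le2c_0\sqrt{w_0(1-w_0)}$. Thus the angle $\arccos\sqrt{w_0}$ between $\Psi$ and level zero is at most $c_0\theta$. The triangle inequality for angles then gives $C\le\cos^2\max(0,\chi-c_0\theta)$.

This value is attained. The state $\Psi_*$ now occupies only levels $0$ and $1$, and has $\langle L\rangle=d-1$, so its standard form is $\cos\chi\,|0;z\rangle+\sin\chi\,|1;z\rangle$. If $Y$ is replaced by the isometry which sends these two vectors to $|{\uparrow}0;z\rangle$ and $|{\downarrow}1;z\rangle$, then (\ref{chain}) holds with $h_0=c_0$, and the state turns towards $\Psi_*$ at the rate $c_0$. This proves (\ref{one}).

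The same blocks describe the setting of \cite{Aar,HLLZ}, where one has $q$ controlled reflections $1-2P$. Conjugated by $\sqrt f$, the block of $1-2P$ joining levels $j$ and $j+1$ has singular values $e^{\pm\zeta}$, with $\sinh\zeta=2c_j\sinh[\lambda(\ell_{j+1}-\ell_j)/2]$, as its determinant and Frobenius norm show. A reflection therefore increases $\langle f\rangle$ by no more than (\ref{flow}) allows in a time $2$. Hence (\ref{cone}) and (\ref{lower}) hold with $\theta=2q$, and $(1-o(1))\sqrt{md}$ reflections are necessary throughout the range of (\ref{many}).

Moreover (\ref{one}) remains exact if $c_0\theta$ is replaced by $2q\tau$, where $\sin\tau=(n+d)^{-1/2}$. Indeed a reflection increases the angle from level zero by at most $\arcsin2c_0=2\tau$. Followed by a change of sign of $|{\downarrow}1;z\rangle$, it is a rotation by exactly $2\tau$. Since $\chi\le\pi/2-\tau$, the first multiple of $2\tau$ to pass $\chi$ leaves $w_1\ge\sin^2\chi$, and superposing that procedure with an idle one gives exactly the weights of $\Psi_*$.

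We can now come back to the system which AAV set out to measure. With $n=0$, (\ref{one}) says that the protection alone produces a perfect copy of it in the time
\[
\theta_*=\frac{d}{\sqrt{d-1}}\arccos\frac1{\sqrt d}\le\frac\pi2\sqrt d .
\]
This is the continuous time search of Farhi and Gutmann \cite{FG}, here for a uniformly unknown state. Consequently, for every $d$ and $\theta$,
\begin{equation}\label{worth}
\varepsilon(0,\theta+\theta_*)\le\varepsilon(1,\theta)\le\varepsilon(0,\theta).
\end{equation}
For Unruh's spin, possession of the system saves at most a time $\pi/2\Delta$, which is a quarter of one period of precession. The time needed for a small error $\varepsilon$ is about $2.405/(\Delta\sqrt\varepsilon)$, with the system or without it. In large dimension (\ref{main}) says that $n$ systems save a fraction $n\tan^2\gamma/d$ of the time. They matter only when their number is comparable to the $d\cot^2\gamma$ which would do the job with no protection at all.

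These results have limits. The lower bounds apply to the worst case in any class of Hamiltonians which contains the family $\Delta P$ or the family $-\Delta P$, but I have constructed the matching procedures only for such projectors. They use arbitrarily fast control. Unlike those of \cite{CK,WY}, the measuring procedures make no attempt to return the original systems. For fixed $d$ I have not found the optimum when $n$ is comparable with $\theta^2$. Nor does anything here bear on arguments for the reality of the wave function which do not appeal to its measurability \cite{PBR}.

What I have shown is that Unruh's conclusion does not depend on his choice of apparatus, and that it has a sharp quantitative form. The best possible measurement of a state protected in this way is given by (\ref{main}) and (\ref{bessel}). The time it requires grows without bound as the accuracy improves, while the contribution of the single system stays below the fixed amount in (\ref{worth}). The accuracy of a protective measurement is therefore supplied by the Hamiltonian, and is no evidence that the wave function can be read from one system.

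\end{document}
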